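# The price of common factors in high-dimensional variable selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear regression with $S$ relevant predictors out of $p$, where each predictor is the sum of a specific component and a combination of $k$ common factors. No condition is imposed on loadings, eigenvalues or the relative sizes of the specific variances. Exhaustive search selects the relevant variables from $O(S\log p)$ observations for every $k$. We show that convex programming does so from $O(\{k+S+\min(k,S)^2\}\log p)$ observations, and that it then has prediction error of order $\sigma^2(k+S\log p)/n$. A second estimator needs only $k+O(S^2\log p)$ observations. Conversely, for $k$ an arbitrarily large power of $S$ and $n\le k$, we prove that low-degree statistics cannot tell specific effects from common effects. Under a cryptographic assumption, every polynomial-time selector fails there. Together with a known quadratic bound, this determines the sample size needed by efficient methods up to logarithms, in the low-degree sense, and gives a sharp transition at $n=k$ when factors are numerous.

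## 1. Introduction

Consider the regression model
$$Y_i=\beta^TX_i+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
where $\beta\in\mathbb R^p$ has at most $S$ nonzero entries. To allow for strong correlation between predictors, Kneip and Sarda (2011) wrote
$$X_i=W_i+Z_i .\tag{1.2}$$
Here $W_i$ is generated by $k$ common factors, and the coordinates of $Z_i$ are uncorrelated with specific variances $\sigma_j^2$. Their premise was that the specific variation of a predictor should reveal its effect, however strongly it is correlated with the others.

Statistically the premise is correct. For Gaussian data, suppose that $\sigma_j|\beta_j|$ is at least the noise level $\sigma$ whenever $\beta_j\ne0$. Then exhaustive search finds the support from $O(S\log p)$ observations, whatever the factors are [Wainwright (2009)]. We ask how many observations are needed by a method that runs in polynomial time.

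Existing answers are of two types.

- One can estimate and remove the factors, or shrink the leading singular values. See Kneip and Sarda (2011), Fan, Ke and Wang (2020) and Ćevid, Bühlmann and Meinshausen (2020). These analyses use spectral conditions, and they do not cover arbitrarily unequal specific variances. Kneip and Sarda point to the latter restriction in their Remark 1.
- Kelner, Koehler, Meka and Rohatgi (2024) avoid both restrictions by learning a rescaling of the predictors. They need of order $(S^2+k)\log p$ observations and obtain prediction error $\sigma^2(S^2+k)\log p/n$.

Kelner et al. and, independently, Buhai, Ding and Tiegel (2024) also gave low-degree evidence that $S^2$ observations can be necessary. Chandrasekaran, Meka and Stavropoulos (2025) note that general lower bounds for random designs do not go beyond this quadratic rate. Two questions remain. Is the factor $S^2$ needed when there are few factors? And must an efficient method pay for the factors at all, given that exhaustive search does not?

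Our results give the following answer.

| Number of factors | Sample size, up to logarithms |
|---|---|
| $k\le\sqrt S$ | $S$ |
| $\sqrt S\le k\le S$ | $k^2$ |
| $S\le k\le S^2$ | $S^2$ |
| $k\ge S^2$ | $k$ |

Sufficiency is unconditional. Above these sample sizes the factor $S^2$ also disappears from the prediction error. When $k\gg S^2\log p$, the last line holds with leading constant one.

Necessity concerns polynomially related $k$, $S$ and $p$, with $p$ a sufficiently large power. The first line is information-theoretic, and the others are proved for low-degree statistics. The middle lines follow from the known quadratic example. The last line requires a new construction, in which all specific variances, all nonzero coefficients and the error variance equal one. For that line we also exclude all polynomial-time algorithms, under a hardness assumption introduced here. We have not derived this assumption from an established one.

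Section 2 fixes the model. Section 3 defines the estimators, and Section 4 gives their properties. Lower bounds are in Section 5. All proofs are in the Appendix.

## 2. The setup

Let $\mathbf X$, $\mathbf W$ and $\mathbf Z$ be the $n\times p$ matrices with rows $X_i^T$, $W_i^T$ and $Z_i^T$. Let $x_1,\dots,x_p$ be the columns of $\mathbf X$. Write $I$ for the support of $\beta$ and put $m=\min(k,S)$. Throughout, $k,S\ge1$ and $p\ge2$.

**(A.1)** $\mathbf X=\mathbf W+\mathbf Z$ with $\operatorname{rank}\mathbf W\le k$, and $|I|\le S$. The $Z_{ij}$ are independent $N(0,\sigma_j^2)$ variables with $\sigma_j>0$, and $\varepsilon\sim N(0,\sigma^2\mathbf I_n)$. Moreover, $\mathbf W$, $\mathbf Z$ and $\varepsilon$ are independent.

The matrix $\mathbf W$ is otherwise arbitrary. Factors may be weak, dominant, serially dependent or concentrated on a few variables. The $\sigma_j$ are unknown, while $\sigma$ is treated as known.

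The table above refers to recovery of $I$ under the following signal condition.

**(A.2)** $\sigma_j|\beta_j|\ge\sigma$ for all $j\in I$.

We speak of *Gaussian factors* if $\mathbf W=\mathbf F\Lambda$, where $\mathbf F$ is an $n\times k$ matrix of independent standard normal variables and $\Lambda\in\mathbb R^{k\times p}$. In this case we also consider the augmented model of Kneip and Sarda,
$$Y=\mathbf F\alpha+\mathbf X\beta+\varepsilon .\tag{2.1}$$

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_F$ the Frobenius norm. For nonnegative weights $t$, let $|b|_t=\sum_jt_j|b_j|$. The letter $C$ denotes an absolute constant whose value may change. As usual, convex programs are treated as solved exactly.

## 3. Estimation

### 3.1. Scores and weights

We estimate neither the factors nor the loadings. For each predictor we look instead for a score $u_j\in\mathbb R^n$ that responds to $x_j$ and hardly to the other columns. Given $\mu>0$, consider the constraints
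$$\|u_j\|\le1,\qquad u_j^Tx_j=t_j\ge0,\qquad |u_j^Tx_l|\le\mu t_l\quad(l\ne j).\tag{3.1}$$
Let $(\hat u,\hat t)$ maximize $\sum_jt_j$ subject to (3.1). This is a second-order cone program.

Scores of this kind are used for debiasing by Zhang and Zhang (2014) and Javanmard and Montanari (2014). In (3.1), however, the tolerance for column $l$ is itself a variable. The idea of learning the scale of each column is due to Kelner et al. (2024), who use an iterative procedure.

To obtain the rate $S\log p/n$ we also need nearly orthogonal scores. Put $U=(u_1,\dots,u_p)$. Let $(\tilde u,\tilde t)$ maximize
$$\sum_j\min\{t_j/\hat t_j,\ 1/12\}$$
subject to (3.1) and the existence of a symmetric matrix $V$ with
$$U^TU\preceq V,\qquad V_{jj}=1,\qquad |V_{jl}|\le\mu\quad(l\ne j).\tag{3.2}$$
By Schur complements this is a semidefinite program. Define
$$J_0=\{j:\tilde t_j<\hat t_j/24\}.$$
Both programs use only $\mathbf X$.

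**Proposition 1.** *Assume (A.1).*

*(i) If $n-k\ge32\log p$ and $\mu\ge\{6\log p/(n-k)\}^{1/2}$, then with probability at least $1-2/p$,*
$$\hat t_j\ge\sigma_j\sqrt{(n-k)/2}\qquad\text{for all }j.$$

*(ii) If $n\ge Ck\log p$ and $\mu=(12\log p/n)^{1/2}$, then the following holds with probability at least $1-3/p$. We have $|J_0|\le4k$, and there is a set $J_1$, determined by $(\mathbf W,\mathbf Z)$, with $|J_1|<2k$ and*
$$\tilde t_j\ge\frac{\sigma_j\sqrt n}{48}\quad(j\notin J_0),\qquad\quad \tilde t_j\le24\,\sigma_j\sqrt n\quad(j\notin J_1).\tag{3.3}$$

Thus $O(k\log p)$ observations determine all but $6k$ of the specific variances up to a constant factor. At most $2m$ members of $J_1$ can be relevant predictors. Only these few cause a quadratic cost.

### 3.2. The estimators

The first estimator is a version of the Dantzig selector of Candès and Tao (2007). With $\rho=2\sigma\sqrt{\log p}$, let
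$$\hat\beta\in\arg\min\Big\{|b|_{\hat t}:\ \max_j|\hat u_j^T(Y-\mathbf Xb)|\le\rho\Big\},\qquad \hat I=\{j:\hat t_j|\hat\beta_j|>4\rho\}.$$

The second is a weighted Lasso. With $\lambda=384\sigma\sqrt{\log p}$, let
$$\tilde\beta\in\arg\min_b\ \tfrac12\|Y-\mathbf Xb\|^2+\lambda|b|_{\tilde t}.$$
To select variables from $\tilde\beta$, put $\Delta=\sigma(k+S\log p)^{1/2}$ and
$$J=J_0\cup\{j:\tilde t_j|\tilde\beta_j|>C_1\Delta\}.$$
Let $\bar\beta$ be the least squares estimator on $J$. Let $\delta_j$ be the distance of $x_j$ from the span of the other columns in $J$. Set
$$\tilde I=\{j\in J:\delta_j|\bar\beta_j|>C_1\Delta\}.$$
We have not optimized the numerical constants.

## 4. Theoretical properties of the estimators

**Theorem 1.** *Assume (A.1) and $n\ge k+96S^2\log p$, and take $\mu=\{6\log p/(n-k)\}^{1/2}$. With probability at least $1-4/p$,*
$$\max_j\ \sigma_j|\hat\beta_j-\beta_j|\le12\,\sigma\sqrt{\frac{\log p}{n-k}} .\tag{4.1}$$
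*On the same event, $\hat I=I$ provided that $\min_{j\in I}\sigma_j|\beta_j|$ is at least twice the right-hand side of (4.1).*

In particular, $k+576S^2\log p$ observations suffice under (A.2). Each factor costs one observation.

**Remark 1.** Let $\check\beta_j=\hat\beta_j+\hat u_j^T(Y-\mathbf X\hat\beta)/\hat t_j$. On the event of the theorem,
$$|\hat t_j(\check\beta_j-\beta_j)-\hat u_j^T\varepsilon|\le8\mu S\rho .$$
Given $\mathbf X$, the variable $\hat u_j^T\varepsilon$ is centered normal with variance at most $\sigma^2$. Suppose $p\to\infty$ and $S\log p=o(\sqrt{n-k})$. We then obtain confidence intervals of length $O\{\sigma/(\sigma_j\sqrt{n-k})\}$ that are asymptotically valid, uniformly over (A.1).

The same estimator handles common effects, without eigenvalue gaps or a lower bound on the $\sigma_j$.

**Corollary 1.** *Consider (2.1) with Gaussian factors, $2k\le n\le p$ and $\mathbb EX_{ij}^2\le D_0$. Let $\lambda_k>0$ be the $k$th largest eigenvalue of $\Lambda^T\Lambda/p$. Then Theorem 1 holds with probability at least $1-5/p$ if $\sigma$ is replaced, in $\rho$ and in (4.1), by $\sigma+C\|\alpha\|(D_0/\lambda_k)^{1/2}$.*

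The next result removes the quadratic dependence on $S$.

**Theorem 2.** *There are absolute constants $C_0,C_1,C_2$ with the following property. Assume (A.1), take $\mu=(12\log p/n)^{1/2}$, and suppose that*
$$n\ge C_0\{k+S+\min(k,S)^2\}\log p .\tag{4.2}$$
*Then, with probability at least $1-C/p$,*
$$\frac1n\|\mathbf X(\tilde\beta-\beta)\|^2+\sum_j\sigma_j^2(\tilde\beta_j-\beta_j)^2\le C\sigma^2\,\frac{k+S\log p}{n}.\tag{4.3}$$
*On the same event, $\tilde I=I$ provided that $\min_{j\in I}\sigma_j|\beta_j|\ge C_2\Delta/\sqrt n$. This last condition follows from (A.2).*

**Remark 2.** The estimator $\tilde\beta$ uses neither $k$ nor $S$. For $k\le S\log p$ and $S\le\sqrt p$, (4.3) is the minimax rate already for independent predictors [Raskutti, Wainwright and Yu (2011)]. Hence up to $\sqrt S$ arbitrary factors cost only a constant, both in sample size and in accuracy.

## 5. Computational lower bounds

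For $p\ge S^2$, the term $S$ in (4.2) is necessary for every method [Wang, Wainwright and Ramchandran (2010)]. For the other two terms we use the low-degree framework of Hopkins (2018) and Kunisky, Wein and Bandeira (2022). We say that a class of statistics *fails to separate* two laws $\mathbb P$ and $\mathbb Q$ if, uniformly over the class,
$$|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f|=o(\operatorname{sd}_{\mathbb P}f+\operatorname{sd}_{\mathbb Q}f).$$

### 5.1. The quadratic term

The following is a version of the negative-spike example of Kelner et al. (2024) and Buhai, Ding and Tiegel (2024). We include it to confirm that it lies in our model.

Divide $p=m^2$ predictors into $m$ equal groups, and form $I$ by choosing one predictor from each group at random. Let $w\in\mathbb R^{p+1}$ be the unit vector proportional to $(\mathbf 1_I,-1)$. Under $\mathbb P_0$, given $I$, the pairs $(X_i,Y_i)$ are independent $N(0,\mathbf I-\theta ww^T)$ vectors. Under $\mathbb Q_0$ they are standard normal.

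**Proposition 2.** *If $\theta<1$ is sufficiently close to one, then under $\mathbb P_0$, given $I$, (A.1) and (A.2) hold with $m$ factors and $m$ relevant predictors. If $n=o(m^2/D^2)$, polynomials of degree at most $D$ fail to separate $\mathbb P_0$ and $\mathbb Q_0$.*

### 5.2. A design in which every factor counts

We want loadings for which $\Lambda\beta$ looks like a random vector in $\mathbb R^k$, although $\beta$ is determined by only $S\ll k$ indices. We build it in layers. Each layer turns a sparse vector, by a linear map, into a hidden vector with more nonzero entries.

Fix an integer $T\ge1$ and let the integer $H$ tend to infinity. From now on, constants in $O(\cdot)$ may depend on $T$. For $0\le t\le T$, layer $V_t$ has $B_t=H^{10+t}$ vertices. Put
$$S=B_0,\qquad k=B_T,\qquad M=H^{T+13}.$$
A vertex $v\in V_t$ carries a label $s_v\in\mathcal A_t=\{0,\dots,H-1\}^{d_t}$, where
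$$d_T=10(T+10),\qquad d_{t-1}=5(T+13)(d_t+1).$$
Put $r_t=d_t(H-1)$ and $R_t=M^{d_t+1}$. Then $|\mathcal A_T|=k^{10}$ and $|\mathcal A_{t-1}|=R_t^5$.

Each $v\in V_t$, $t\ge1$, independently receives a uniformly random list of distinct parents $v(0),\dots,v(r_t)$ in $V_{t-1}$. Call the resulting graph $\mathcal G$. To each position $(v,l)$ we attach a table
$$\pi_{v,l}:\mathcal A_{t-1}\to\{0,\dots,M-1\}^{d_t+1}.$$
*Uniform tables* have independent uniform entries. *Tables planted at $s$* are the same, except that
$$\pi_{v,l}(s_{v(l)})=\eta_v+l\,(1,s_v),\qquad l=0,\dots,r_t,\tag{5.1}$$
where the $\eta_v$ are independent and uniform on $\{0,\dots,M-r_tH-1\}^{d_t+1}$.

Predictors are indexed by $V_0\times\mathcal A_0$, so that $p=H^{10+d_0}$. Let $\beta(s)$ be the indicator of $\{(v,s_v):v\in V_0\}$.

Let $\operatorname{val}$ map $\mathcal A_T$, in lexicographic order, onto the grid $k^{-3}(i-\lfloor k^{10}/2\rfloor)$, $0\le i<k^{10}$. For real $x$, let $\operatorname{code}(x)$ be a label whose value is nearest to $x$.

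**Proposition 3.** *There is a $k\times p$ matrix $\Lambda=\Lambda(\mathcal G,\pi)$, computable in time polynomial in $H$, such that (5.1) implies*
$$\Lambda\beta(s)=(\operatorname{val}(s_v))_{v\in V_T}.\tag{5.2}$$
*For fixed $\mathcal G$, each entry of $\Lambda$ is a sum of terms depending on at most $T$ table entries.*

The proof uses interpolation along a line. This is a real-valued form of a device from secret sharing and instance hiding [Shamir (1979), Beaver and Feigenbaum (1990)].

We now define two laws. In both, $\mathbf F$, $\mathbf Z$ and $\varepsilon$ are standard Gaussian and $\alpha\sim N(0,k^{10}\mathbf I_k)$, all independent, and $\mathbf X=\mathbf F\Lambda+\mathbf Z$.

- Under $\mathbb P$, the labels in layers $t<T$ are independent and uniform, and $s_v=\operatorname{code}(\alpha_v)$ for $v\in V_T$. The tables are planted at $s$, and $Y=\mathbf X\beta(s)+\varepsilon$.
- Under $\mathbb Q$, the tables are uniform and $Y=\mathbf F\alpha+\varepsilon$.

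Given $(\mathcal G,\pi,s)$, the data under $\mathbb P$ satisfy (A.1) and (A.2) with $\sigma=\sigma_j=1$. Under $\mathbb Q$ they follow (2.1) with common effects only.

### 5.3. The transition at $n=k$

Write $\mathcal O=(\mathcal G,\mathbf F,\mathbf Z,Y)$. A statistic $f(\mathcal O,\pi)$ has *table degree* at most $D$ if, for each value of $\mathcal O$, it is a sum of functions of at most $D$ table entries. Its dependence on $\mathcal O$ is unrestricted, so it may use the true factors and specific components. By Proposition 3, this class contains all polynomials of degree at most $D/T$ in $(\mathbf X,Y,\Lambda)$.

**Theorem 3.** *Let $n\le k$. Every statistic $f$ with finite variances and table degree at most $H^2=S^{1/5}$ satisfies*
$$|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f|\le O(H^{-1})\,(\operatorname{sd}_{\mathbb P}f+\operatorname{sd}_{\mathbb Q}f).$$

Theorem 3 is unconditional. Low-degree bounds do not in general imply hardness for all efficient algorithms [Mao (2026)], so for that conclusion we need an assumption. It concerns only the tables.

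**(A.3)** Fix $T$. Let the labels in layers $t<T$ be independent and uniform, and let those in layer $T$ be computed from those in layer $0$ by any circuit of polynomial size. Then every sequence of polynomial-size circuits, given $(\mathcal G,\pi)$, distinguishes planted from uniform tables with advantage $o(1)$.

A single layer is a planted Label Cover problem, related to those of Chlamtáč, Manurangsi, Moshkovitz and Vijayaraghavan (2017). The dependence of the last layer on the first makes (A.3) an assumption of key-dependent security, in the spirit of Black, Rogaway and Shrimpton (2002). The proof of Theorem 3 establishes the low-degree version of (A.3) for every choice of the last layer.

**Theorem 4.** *Assume (A.3) and let $n\le k$. Under $\mathbb P$, every randomized polynomial-time algorithm with input $(\mathbf X,Y,\Lambda)$ returns the support of $\beta$ with probability $o(1)$.*

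**Remark 3.** Let $\delta>0$ and $S\ge k^\delta$. Choose $T$ with $10/(10+T)\le\delta$ and take $H=\lfloor k^{1/(10+T)}\rfloor$. The construction then has at most $S$ relevant predictors and $(1-o(1))k$ factors. Independent predictors can be added to make $p$ any larger power of $k$.

Suppose also that $S^2\log p=o(k)$, and fix $c>0$. By Theorem 1, efficient selection is possible for $n\ge(1+c)k$. Under (A.3) it is impossible for $n\le(1-c)k$. In particular, under (A.3), no sample size polynomial in $S$ and $\log p$ suffices for all factor models.

**Remark 4.** The loadings in this construction are very large. Some growth is unavoidable, because the ordinary Lasso succeeds when all $\sigma_j=1$ and all variances are bounded. Our lower bounds concern the sample size. We do not claim that the term $k/n$ in (4.3) is necessary.

## Appendix

In the first four proofs, put $N=n-k$ and write $\mathbf Z=\mathbf G\mathbf D$. Here $\mathbf D=\operatorname{diag}(\sigma_j)$, and $\mathbf G$ is standard Gaussian with columns $g_j$. Let $\mathbf P$ be the projection onto an $N$-dimensional subspace, determined by $\mathbf W$, that is orthogonal to the columns of $\mathbf W$.

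**Proof of Proposition 1.** Put
$$u_j^*=\mathbf Pg_j/\|\mathbf Pg_j\|,\qquad t_j^*=\sigma_j\|\mathbf Pg_j\|.$$
Then $u_j^{*T}x_l=t_l^*\,u_j^{*T}u_l^*$ for all $j,l$. Given $\mathbf W$, the $u_j^*$ are independent and uniform on the unit sphere of an $N$-dimensional space. Hence, for $j\ne l$,
$$P(|u_j^{*T}u_l^*|>\mu)\le2e^{-N\mu^2/2}\le2p^{-3},\qquad P(\|\mathbf Pg_j\|^2<N/2)\le e^{-N/16}\le p^{-2}.$$
With probability at least $1-2/p$, therefore, $t_j^*\ge\sigma_j\sqrt{N/2}$ for all $j$, and $(u^*,t^*)$ satisfies (3.1) and (3.2) with $V=U^{*T}U^*$.

Given two points satisfying (3.1), choose for each $j$ the score with the larger value of $t_j$. The result again satisfies (3.1), with the coordinatewise maximum of the weights. Thus $\hat t$ dominates every feasible $t$. In particular $\hat t\ge t^*$, which proves (i), and $\hat t\ge\tilde t$.

For (ii), note that $N\ge n/2$, so (i) applies. By the Gaussian operator norm bound, every submatrix of $\mathbf G$ with at most $2k$ columns has norm at most $2\sqrt n$, except with probability $p^{2k}e^{-n/8}\le1/p$. On these events,
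$$\sigma_j\sqrt n/2\le t_j^*\le2\sigma_j\sqrt n .$$

Let $J_1=\{j:\hat t_j>12t_j^*\}$. Suppose that $J_1$ contains a set $A$ of size $2k$, and consider
$$K=\hat U_A^T\mathbf X_A\operatorname{diag}(\hat t_A)^{-1}.$$
By (3.1) and $n\ge Ck\log p$, we have $\|K-\mathbf I\|_F\le2k\mu\le\sqrt k/2$. The contribution of $\mathbf W$ to $K$ has rank at most $k$. The contribution of $\mathbf Z$ has Frobenius norm at most
$$\|\hat U_A\|_F\,\|\mathbf G_A\|\,\max_{j\in A}\frac{\sigma_j}{\hat t_j}\le\frac{\sqrt{2k}\cdot2\sqrt n}{6\sqrt n}<\frac{\sqrt k}2 .$$
So the identity of order $2k$ is at Frobenius distance less than $\sqrt k$ from a matrix of rank at most $k$. This is impossible, and hence $|J_1|<2k$. For $j\notin J_1$ we have $\tilde t_j\le\hat t_j\le24\sigma_j\sqrt n$.

The objective of the second program is at least $(p-|J_1|)/12$ at $t^*$. At $\tilde t$ it is at most $p/12-|J_0|/24$. Thus $|J_0|\le2|J_1|$. Finally, $\tilde t_j\ge t_j^*/24\ge\sigma_j\sqrt n/48$ for $j\notin J_0$. ∎

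**Proof of Theorem 1.** The scores are independent of $\varepsilon$. So $\max_j|\hat u_j^T\varepsilon|\le\rho$ with probability at least $1-2/p$, and then $\beta$ is feasible. We now use the sup-norm argument of Lounici (2008).

Put $v=\hat\beta-\beta$ and $a=\max_j\hat t_j|v_j|$. Minimality of $\hat\beta$ gives $|v|_{\hat t}\le2|v_I|_{\hat t}\le2Sa$. By (3.1) and $\mu\le1/(4S)$,
$$a\le\max_j|\hat u_j^T\mathbf Xv|+\mu|v|_{\hat t}\le2\rho+a/2 .$$
Hence $a\le4\rho$, and Proposition 1(i) gives (4.1).

It follows that $\hat I\subset I$. The signal condition gives $\hat t_j|\beta_j|>8\rho$ on $I$, and so $\hat I=I$. The difference considered in Remark 1 equals $-\sum_{l\ne j}\hat u_j^Tx_lv_l$, whose modulus is at most $\mu|v|_{\hat t}\le8\mu S\rho$. ∎

**Proof of Corollary 1.** Put $\gamma=\Lambda^T(\Lambda\Lambda^T)^{-1}\alpha$. Then $\mathbf F\alpha=\mathbf X\gamma-\mathbf Z\gamma$ and $\|\gamma\|\le\|\alpha\|/\sqrt{p\lambda_k}$.

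With probability at least $1-1/p$, we have $\hat t_l\le\|x_l\|\le2\sqrt{nD_0}$ for all $l$, and $\|\mathbf Z\gamma\|\le2\sqrt{nD_0}\|\gamma\|$. By (3.1),
$$\max_j|\hat u_j^T\mathbf F\alpha|\le2\sqrt{nD_0}\,(2+\mu\sqrt p)\|\gamma\|\le C\|\alpha\|\sqrt{D_0\log p/\lambda_k}.$$
Thus $\beta$ is feasible for the enlarged $\rho$. The rest of the preceding proof is unchanged. ∎

**Proof of Theorem 2.** We work on the event in the proof of Proposition 1(ii), and write $|v|=|v|_{\tilde t}$.

*Step 1: a lower bound for the design.* Theorem 1 of Raskutti, Wainwright and Yu (2010) states that a standard Gaussian $N\times p$ matrix $\mathbf G'$ satisfies
$$\|\mathbf G'b\|\ge\tfrac14\sqrt N\|b\|-9\sqrt{\log p}\,\|b\|_1\qquad\text{for all }b,$$
with probability at least $1-c'e^{-cN}$, for absolute constants $c,c'>0$. Since $\mathbf P\mathbf X=\mathbf P\mathbf G\mathbf D$ and $N\ge n/2$, we get
$$\|\mathbf Xv\|\ge\tfrac16\sqrt n\|\mathbf Dv\|-9\sqrt{\log p}\,\|\mathbf Dv\|_1\qquad\text{for all }v.\tag{P.1}$$
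By (3.3), $\|\mathbf Dv\|_1\le2\sqrt k\|\mathbf Dv\|+48|v|/\sqrt n$. Using (4.2) to absorb the first term,
$$\sqrt n\|\mathbf Dv\|\le C\big(\|\mathbf Xv\|+\sqrt{\log p/n}\,|v|\big).\tag{P.2}$$

*Step 2: compatibility.* Let $A=I\cap J_1$, so that $|A|\le\min(S,2m)$. Let $e_j=\operatorname{sign}(v_j)$ on $A$ and $e_j=0$ elsewhere. By (4.2), $\mu|A|\le1/16$. Hence (3.2) gives $\|\tilde Ue\|^2\le|A|+\mu|A|^2\le2S$, and (3.1) gives
$$|v_A|\le(\tilde Ue)^T\mathbf Xv+\mu|A||v|\le\sqrt{2S}\|\mathbf Xv\|+|v|/16 .$$
For the rest of $I$, (3.3), (P.2) and (4.2) give
$$|v_{I\setminus A}|\le24\sqrt{Sn}\|\mathbf Dv\|\le C\sqrt S\|\mathbf Xv\|+|v|/16 .$$
Therefore, for all $v$,
$$|v_I|\le C\sqrt S\|\mathbf Xv\|+|v|/8 .\tag{P.3}$$

*Step 3: the noise.* Let $\Pi$ project onto the span of the columns of $\mathbf W$ and the $x_j$, $j\in J_0$. It has rank at most $5k$ and is independent of $\varepsilon$. The vector $(\mathbf I-\Pi)x_j$ vanishes for $j\in J_0$. For other $j$, its norm is at most $2\sigma_j\sqrt n\le96\tilde t_j$. By Gaussian tail bounds, with probability at least $1-3/p$,
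$$\|\Pi\varepsilon\|\le C\Delta,\qquad |\varepsilon^T(\mathbf I-\Pi)x_j|\le\lambda\tilde t_j/2\quad\text{for all }j.$$
Thus $\varepsilon^T\mathbf Xv\le C\Delta\|\mathbf Xv\|+\lambda|v|/2$ for all $v$.

*Step 4: the error.* Let $v=\tilde\beta-\beta$. Comparing the Lasso objective at $\tilde\beta$ and at $\beta$ gives
$$\tfrac12\|\mathbf Xv\|^2+\tfrac\lambda2|v|\le C\Delta\|\mathbf Xv\|+2\lambda|v_I| .$$
Inserting (P.3), we obtain $\frac12\|\mathbf Xv\|^2+\frac\lambda4|v|\le C\Delta\|\mathbf Xv\|$. Hence $\|\mathbf Xv\|\le C\Delta$ and $|v|\le C\Delta^2/\lambda$. Since $\Delta\le\sigma\sqrt n$, (P.2) yields $\sqrt n\|\mathbf Dv\|\le C\Delta$. This proves (4.3).

*Step 5: selection.* For $j\notin I\cup J_1$ we have $\tilde t_j|\tilde\beta_j|\le24\sqrt n\|\mathbf Dv\|\le C_1\Delta$ if $C_1$ is large. Take $C_2$ large compared with $C_1$. For $j\in I\setminus J_0$ we then have $|\tilde\beta_j|\ge|\beta_j|/2$, and so $\tilde t_j|\tilde\beta_j|\ge C_2\Delta/96>C_1\Delta$. Therefore
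$$I\subset J\subset I\cup J_0\cup J_1 .$$

The set on the right has at most $S+6k$ elements and is independent of $\varepsilon$. With probability at least $1-1/p$, the projection of $\varepsilon$ onto the span of its columns has norm at most $C_1\Delta$. Hence, for $j\in J$,
$$\delta_j|\bar\beta_j-\beta_j|\le\|\mathbf X(\bar\beta-\beta)\|\le C_1\Delta .$$
Applying (P.1) to vectors supported on $J$ shows that $\delta_j\ge\sigma_j\sqrt n/12$. Thus $\delta_j|\beta_j|>2C_1\Delta$ on $I$, and $\tilde I=I$.

The constants $C_1,C_2$ do not change when $C_0$ is increased. Taking $C_0$ large therefore makes (A.2) sufficient. ∎

**Proof of Proposition 2.** On $I$, the predictors have covariance
$$\mathbf I-\theta\mathbf 1\mathbf 1^T/(m+1)\succeq\mathbf I/(m+1).$$
So (A.1) holds with $m$ factors, $\sigma_j^2=1/(m+1)$ on $I$ and $\sigma_j^2=1$ elsewhere. The joint precision matrix is $\mathbf I+\theta(1-\theta)^{-1}ww^T$. It follows that $\beta_j=1-\sigma^2$ on $I$, and that $\sigma\to0$ as $\theta\to1$. This gives (A.2).

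Let $w'$ be an independent copy of $w$. By Bandeira, Kunisky and Wein (2020), the projection of the likelihood ratio onto polynomials of degree at most $D$ has squared $L^2(\mathbb Q_0)$ norm
$$\sum_{0\le d\le D/2}\binom{n/2+d-1}{d}\theta^{2d}\,\mathbb E(w^Tw')^{2d}.$$
Here $w^Tw'=(1+O)/(m+1)$, where $O$ is binomial with mean one. Thus $\mathbb E(1+O)^{2d}\le(2d)!\,e^e\le e^eD^{2d}$. The binomial coefficient is at most $n^d$. The sum is therefore at most $1+e^e\sum_{d\ge1}(nD^2/m^2)^d=1+o(1)$, and the Cauchy–Schwarz inequality completes the proof. ∎

**Proof of Proposition 3.** Fix $t\ge1$ and write $r=r_t$. For $a\in\mathcal A_t$, define
$$P_a(y_0,\dots,y_{d_t})=\prod_{i=1}^{d_t}\ \prod_{\substack{0\le c<H\\ c\ne a_i}}\frac{y_i-cy_0}{a_i-c}.$$
This polynomial is homogeneous of degree $r$, and $P_a(1,a')=\mathbf 1\{a=a'\}$ for $a'\in\mathcal A_t$. The coefficient of $l^r$ in $P_a(\eta+ly)$ is $P_a(y)$. Taking the $r$th divided difference gives
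$$\sum_{l=0}^r\frac{(-1)^{r-l}}{l!(r-l)!}P_a\big(\eta_v+l(1,s_v)\big)=\mathbf 1\{a=s_v\}.\tag{P.4}$$

Let $A_t$ have rows $(v,a)\in V_t\times\mathcal A_t$ and columns $(u,c)\in V_{t-1}\times\mathcal A_{t-1}$. Its entry is
$$\frac{(-1)^{r-l}}{l!(r-l)!}P_a(\pi_{v,l}(c))\qquad\text{if }u=v(l),$$
and zero if $u$ is not a parent of $v$. By (5.1) and (P.4), $A_t$ maps the indicator of the labels in layer $t-1$ to the indicator of the labels in layer $t$.

Let $A_*$ have entry $\operatorname{val}(a)$ in row $v$ and column $(v,a)$, and zeros elsewhere. Then $\Lambda=A_*A_T\cdots A_1$ satisfies (5.2). Each entry of $A_t$ depends on at most one table entry. All these matrices have polynomial size and rational entries of polynomial length. ∎

Theorems 3 and 4 rest on two lemmas. Define a third law $\mathbb P'$ in the same way as $\mathbb P$, except that
$$Y=\mathbf F\alpha+\varepsilon,\qquad s_v=\operatorname{code}\big((\alpha-\mathbf F^+\mathbf Z\beta(s))_v\big)\quad(v\in V_T),\tag{P.5}$$
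where $\mathbf F^+$ is the pseudoinverse. This is well defined because $\beta(s)$ involves only layer $0$. Under $\mathbb P'$, the variable $\mathcal O$ has the same law as under $\mathbb Q$, and it is independent of the labels in layers $t<T$.

**Lemma 1.** *If $n\le k$, the laws of $(\mathcal O,s,\pi)$ under $\mathbb P$ and $\mathbb P'$ are at total variation distance $O(1/k)$.*

*Proof.* The conditional law of $\pi$ given $(\mathcal O,s)$ is the same in both cases, so we may ignore $\pi$. By (5.2), under $\mathbb P$,
$$Y=\mathbf Fb+\mathbf Z\beta+\varepsilon,\qquad b_v=\operatorname{val}(\operatorname{code}(\alpha_v)).$$
Except with probability $O(1/k)$, we have $\max_v|\alpha_v|\le k^6$, and then $\max_v|b_v-\alpha_v|\le k^{-3}$. For such $\alpha$, the conditional mean of $\|\mathbf F(b-\alpha)\|^2$ is at most $k^{-4}$. Since $\varepsilon$ is standard normal, replacing $b$ by $\alpha$ changes the law by $O(1/k)$.

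As $n\le k$, we have $\mathbf F\mathbf F^+=\mathbf I_n$. After the replacement, (P.5) therefore holds with $\alpha'=\alpha+\mathbf F^+\mathbf Z\beta$ in place of $\alpha$. Given $(\mathbf F,\mathbf Z,\beta)$, the law of $\alpha'$ is within $k^{-5}\|\mathbf F^+\mathbf Z\beta\|$ of $N(0,k^{10}\mathbf I_k)$.

Now $\|\mathbf F^+\|_F^2$ is the sum of the inverse squared distances of each row of $\mathbf F$ from the span of the others. Each such distance is stochastically at least $|N(0,1)|$. So $\|\mathbf F^+\|\le k^{5/2}$ with probability at least $1-1/k$. Also $\mathbb E\|\mathbf Z\beta\|^2=nS\le k^2$, so $\|\mathbf Z\beta\|\le k^{3/2}$ with probability at least $1-1/k$. The second change thus costs at most $3/k$. ∎

Identify the table entries in layer $t$ with elements of $\mathbb Z_M^{d_t+1}$. The characters $\chi_\xi$ of the product group form an orthonormal basis for uniform tables. The degree of $\xi$ is the number of entries at which its frequency is nonzero. Put
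$$\omega_\xi(\mathcal G)=\mathbb E_s\big|\mathbb E(\chi_\xi\mid\mathcal G,s)\big| ,$$
where the tables are planted and the labels in layers $t<T$ are uniform. The next proof shows that the inner modulus does not depend on the labels in layer $T$.

**Lemma 2.** *There is a set of graphs, of probability $1-O(H^{-2})$, on which*
$$\sum_{1\le\deg\xi\le H^2}\omega_\xi^2=O(H^{-2}).$$

*Proof.* For $U\subset V_{t-1}$, let $n_v$ be the number of parents of $v$ in $U$. Call $\mathcal G$ *good* if
$$\sum_{v\in V_t}(n_v-1)_+\le4|U|\qquad\text{for all }t\text{ and all }|U|\le H^2.\tag{P.6}$$

Suppose (P.6) fails for a set of size $u$. Then, for some $a\le4u$, there are $a$ vertices and $4u+a$ of their positions whose parents all lie in $U$. Write $B=B_{t-1}$, $L=r_t+1$ and $x=eLH^2/B$. The probability of such a configuration is at most
$$B^u\sum_{a=1}^{4u}B_t^a\binom{aL}{4u+a}\Big(\frac uB\Big)^{4u+a}\le B^u\sum_{a=1}^{4u}B_t^ax^{4u+a}\le4u\{B(B_tx^2)^4\}^u ,$$
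where we used $B_tx\ge1$. Since $B_tx^2=O(H^7/B)$ and $B\ge H^{10}$, the expression in braces is $O(H^{-2})$. Summing over $u$ and $t$ shows that $\mathcal G$ is good with probability $1-O(H^{-2})$.

Fix a good graph. The conditional expectation of $\chi_\xi$ vanishes unless every entry used by $\xi$ is a planted entry. So a contributing $\xi$ prescribes one label for each parent it touches. Let $U_t\subset V_{t-1}$ be the set of these parents. By (5.1),
$$\omega_\xi=\prod_{t=1}^T|\mathcal A_{t-1}|^{-|U_t|}\prod_{v\in V_t}\Big|\varphi_t\Big(\sum_l\xi_{v,l}\Big)\Big| ,$$
where $\xi_{v,l}$ is the frequency at position $(v,l)$ and $\varphi_t$ is the characteristic function of $\eta_v$. The shifts $l(1,s_v)$ contribute only phases.

By Parseval's identity,
$$\sum_y|\varphi_t(y)|^2=\Big(\frac M{M-r_tH}\Big)^{d_t+1}=1+O(H^2/M)\le1+1/B_t .$$
For a vertex with $n_v\ge1$, the sum of $|\varphi_t(\sum_l\xi_{v,l})|^2$ over all frequencies at its $n_v$ positions is therefore at most $R_t^{n_v-1}(1+1/B_t)$. By (P.6), the product of these sums over $v$ is at most $eR_t^{4|U_t|}$.

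There are $|\mathcal A_{t-1}|^{|U_t|}=R_t^{5|U_t|}$ ways to prescribe the labels. So the nonempty sets $U_t$ contribute at most
$$e\sum_{u\ge1}B_{t-1}^uR_t^{-5u}R_t^{4u}=O(B_{t-1}/R_t)=O(H^{-2}).$$
Multiplying over the layers gives $\{1+O(H^{-2})\}^T-1=O(H^{-2})$. ∎

**Proof of Theorem 3.** Take the common part (the minimum) of the two laws of $(\mathcal O,s)$ under $\mathbb P$ and $\mathbb P'$. Restrict it to good graphs, and extend it by planted tables. This gives a measure $\nu$ with $\nu\le\mathbb P$ and $\nu\le\mathbb P'$. By the two lemmas, its mass is $1-\tau$ with $\tau=O(H^{-2})$. By the Cauchy–Schwarz inequality,
$$\Big|\int(f-\mathbb E_{\mathbb P}f)\,d\nu\Big|\le\sqrt\tau\operatorname{sd}_{\mathbb P}f .\tag{P.7}$$

Expand
$$f-\mathbb E_{\mathbb Q}f=\sum_{\deg\xi\le H^2}f_\xi(\mathcal O)\chi_\xi .$$
Then $\mathbb E_{\mathbb Q}f_0=0$ and $\sum_\xi\mathbb E_{\mathbb Q}|f_\xi|^2=\operatorname{Var}_{\mathbb Q}f$. Since $\mathcal O$ has the same law under $\mathbb P'$ and $\mathbb Q$, the argument for (P.7) gives $|\int f_0\,d\nu|\le\sqrt\tau\operatorname{sd}_{\mathbb Q}f$.

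The density of $\nu$ with respect to $\mathbb P'$ is at most one and depends only on $(\mathcal O,s)$. Under $\mathbb P'$, the labels in layers $t<T$ are independent of $\mathcal O$. Hence, by the Cauchy–Schwarz inequality and Lemma 2,
$$\sum_{\xi\ne0}\Big|\int f_\xi\chi_\xi\,d\nu\Big|\le\mathbb E_{\mathbb Q}\Big[\mathbf 1\{\mathcal G\text{ good}\}\sum_{\xi\ne0}|f_\xi|\,\omega_\xi\Big]\le O(H^{-1})\operatorname{sd}_{\mathbb Q}f .$$
Thus $|\int(f-\mathbb E_{\mathbb Q}f)\,d\nu|\le O(H^{-1})\operatorname{sd}_{\mathbb Q}f$. Combining this with (P.7) and dividing by $1-\tau$ proves the theorem. ∎

**Proof of Theorem 4.** Suppose that an algorithm succeeds with probability at least $c>0$ for infinitely many $H$. Draw $\mathbf F$, $\mathbf Z$, $\alpha$ and $\varepsilon$. Formula (P.5) then defines the labels in layer $T$ as an efficiently computable function of those in layer $0$.

Given $(\mathcal G,\pi)$, consider the following test. Compute $\Lambda$, $\mathbf X=\mathbf F\Lambda+\mathbf Z$ and $Y=\mathbf F\alpha+\varepsilon$, and run the algorithm. Accept if the output has the form $\{(u,c_u):u\in V_0\}$ and, for every $v\in V_1$, the first coordinate of $\pi_{v,1}(c_{v(1)})-\pi_{v,0}(c_{v(0)})$ equals one.

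For planted tables the experiment has law $\mathbb P'$. By Lemma 1 and (5.1), the test accepts with probability at least $c-O(1/k)$. For uniform tables, the probability that any labeling passes is at most
$$|\mathcal A_0|^{B_0}M^{-B_1}=o(1),$$
because $B_1=HB_0$.

The algorithm reads only polynomially many digits. The entries of $\mathbf X$ and $Y$, and the arguments of $\operatorname{code}$, have bounded densities. Truncating the Gaussian variables to a sufficiently large polynomial number of digits therefore changes the experiment with probability $o(1)$.

By averaging, we can fix these variables and the coins of the algorithm while keeping advantage at least $c/2$. The map (P.5) and the test are then circuits of polynomial size. This contradicts (A.3). ∎
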